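# A Short Proof of the Chen–Merker Theorem on Parabolic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Merker proved that the $\mathsf{SA}_3(\mathbb R)$ differential invariants of a generic parabolic surface with $W\neq0$ are generated by one invariant $M$ of order $5$, whose numerator has $57$ monomials. We write $M$ with four terms. Along each ruling it is a linear combination of $v^{-3},v^{-4},v^{-6}$, where $v$ is an affine coordinate vanishing on the edge of regression. Separating these three powers proves the theorem by hand, with no genericity assumption. Cones and cylinders are treated as well.

[The main theorem is Theorem 2.8. Sections 3, 4 and 5 contain its entire proof.]

## 1. Introduction

Olver [7] showed that one differential invariant generates all equiaffine invariants of a suitably generic elliptic or hyperbolic surface in $\mathbb R^3$. Chen and Merker [3] settled the *parabolic* case, where the Hessian has rank $1$ everywhere. Arnaldsson and Valiquette [1] then treated the full affine group. All three works rely on the recurrence formulas of Fels and Olver [4].

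The proof in [3] has three stages. A power series is normalized in successive loops, with computer assistance, which produces invariants $W$ and $M$. Six vector fields are prolonged, and two $6\times6$ systems are solved for the Maurer–Cartan invariants, which shows that $W$ and $M$ generate. Finally, a commutator expresses $W$ through $M$ wherever a certain invariant $\mathcal D_2M$, with $107$ monomials in its numerator, is nonzero.

A parabolic surface, however, is a one-parameter family of lines.

**Question 1.1.** *How does $M$ vary along one of these lines?*

In suitable coordinates $(t,v)$ on the surface, the answer is:
$$
M=\frac{6a-3\dot b}{v^3}\pm\frac{b}{v^4}\pm\frac{20}{9\,v^6},\qquad W=\pm\frac1{v^2},\qquad \mathcal D_2=-v\,\partial_v ,
$$
where $a(t)$, $b(t)$ are the coefficients of an ordinary differential equation which determines the surface. The three terms of $M$ are eigenfunctions of $\mathcal D_2$ with distinct eigenvalues. So $M$ determines each of them, hence $v$, $a$, $b$, hence the surface. We need no prolongation formula, no recurrence formula, no commutator and no computer. The condition $\mathcal D_2M\ne0$ also disappears.

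Several ingredients are borrowed. The Legendre coordinates of Section 3 are classical. Isaev [6] used them for these surfaces, and he also sorted an equation (Monge's) by powers of the coordinate along the rulings. The functions $a,b$ are, up to conventions, the equiaffine curvature and torsion of the edge of regression [2]. For cones, $2a-\dot b$ is the classical cubic invariant of a projective plane curve [8]. The division into cylinders, cones and tangent surfaces appears in this context in [5] and [3, §22]. Evaluating an invariant in an adapted frame is the replacement principle of [4]. The invariants and the branching are those of [3]. What we add is the four-term formula for $M$, its decomposition along the rulings, and the resulting proof, which uses no result of [3].

## 2. Presentation of the Results

We consider local smooth or analytic graphs $\{u=F(x,y)\}$ satisfying:
$$
F_{xx}\neq0\equiv F_{xx}F_{yy}-F_{xy}^2. \tag{2.1}
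$$
All cube roots are real. A prime denotes differentiation with respect to the equiaffine arc length of the plane sections $\{y=\text{const}\}$:
$$
\varphi':=F_{xx}^{-1/3}\,\varphi_x .
$$
Everything will be written in terms of two functions:
$$
S:=\Big(\frac{F_{xy}}{F_{xx}}\Big)_x,\qquad
\kappa:=-\frac32\,\big(F_{xx}^{-2/3}\big)_{xx}=\frac{3F_{xx}F_{xxxx}-5F_{xxx}^2}{3\,F_{xx}^{8/3}}. \tag{2.2}
$$
The position vector $r=(x,y,F)$ satisfies:
$$
r'''=-\tfrac13\,\kappa\,r'. \tag{2.3}
$$
Indeed, $y'=0$ and $x'u''-u'x''=1$, so $r'''$ is parallel to $r'$, and $x'''=\frac12(F_{xx}^{-2/3})_{xx}\,x'$.

When $S\neq0$, we put:
$$
W:=\frac{S'}{S^{2/3}},\qquad \mathcal D_2:=\frac1S\Big(\partial_y-\frac{F_{xy}}{F_{xx}}\,\partial_x\Big).
$$
As in [3], a function responsible for a branching is assumed either identically zero or nowhere zero. There are three main branches:

| Branch | Surfaces | Generators |
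|---|---|---|
| $S\equiv0$ | cylinders | $C$ |
| $S\ne0$, $W\equiv0$ | cones | $X$, $Y$ |
| $S\ne0$, $W\ne0$ | tangent surfaces of space curves | $M$ |

**Definition 2.4.** A *differential invariant* of a branch is a smooth function of the finite jets of its surfaces, possibly only locally defined, which is unchanged by the elements of $\mathsf{SA}_3(\mathbb R)=\mathsf{SL}_3(\mathbb R)\ltimes\mathbb R^3$ close to the identity. Given invariants *generate* if every differential invariant is locally a function of finitely many of their iterated invariant derivatives, of order $\geqslant0$.

In the first branch, when $\kappa\ne0$, put $C:=\kappa'/|\kappa|^{3/2}$ and $\mathcal D\varphi:=|\kappa|^{-1/2}\varphi'$.

**Theorem 2.5.** *Within the branch $S\equiv0$, the surface is a cylinder. If $\kappa\equiv0$, its base is a parabola. If $\kappa\neq0$, the differential invariants are generated by $C$ under $\mathcal D$.*

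In the second branch, put $X:=S\kappa'$ and, when $X\ne0$:
$$
Y:=S^{5/3}\Big(\kappa'''-\frac76\,\frac{\kappa''^2}{\kappa'}-\frac12\,\kappa\kappa'\Big),\qquad
\mathcal D_1\varphi:=S^{1/3}\Big(\varphi'-\frac{\kappa''}{3\kappa'}\,\mathcal D_2\varphi\Big).
$$

**Theorem 2.6.** *Within the branch $S\ne0$, $W\equiv0$:*

**(1)** *If $X\equiv0$, every germ is $\mathsf{SA}_3$-equivalent to the germ at $0$ of $u=\frac12\frac{x^2}{1-y}$.*

**(2)** *If $X\neq0$, the differential invariants are generated under $\mathcal D_1,\mathcal D_2$ by $X$ and $Y$, and also by $X+Y$ alone. They are not generated by $X$.*

In the third, main branch, put:
$$
M:=S\kappa'-\frac53\,\kappa S'+\frac{10}3\,\frac{S'S''}{S}-\frac54\,\frac{S''^2}{S'},\qquad
\mathcal D_1\varphi:=S^{1/3}\Big(\varphi'-\frac{S''}{2S'}\,\mathcal D_2\varphi\Big). \tag{2.7}
$$

**Theorem 2.8 (Main theorem).** *Within the branch $S\neq0$, $W\neq0$:*

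**(1)** *$W$ and $M$ are differential invariants, of orders $4$ and $5$, and the operators $\mathcal D_1,\mathcal D_2$ are invariant.*

**(2)** *At every point, $W^3=\frac3{40}\,(\mathcal D_2-3)(\mathcal D_2-4)\,M$.*

**(3)** *The single invariant $M$ generates all differential invariants.*

**(4)** *$M$ cannot be obtained from $W$ and its invariant derivatives.*

Sections 7 and 8 show that these formulas give exactly the objects of [3]. The proof of Theorem 2.8 does not depend on those two sections.

## 3. Parabolic Surfaces as Families of Lines

Put $p:=F_x$. By (2.1), $(p,y)$ are local coordinates, and $F_y=g(p)$ for some function $g$. The differential of $xp+yg-F$ is $(x+yg_p)\,dp$. Hence $xp+yg-F=f(p)$ for some $f$, with $f_p=x+yg_p$. This gives:
$$
r=r_0(p)+y\,\bar e(p),\qquad r_0:=(f_p,\,0,\,pf_p-f),\qquad \bar e:=(-g_p,\,1,\,g-pg_p).
$$
The lines $\{p=\text{const}\}$ are the *rulings*. They are the curves along which the tangent plane is constant, so they do not depend on the affine coordinates. Differentiation gives:
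$$
\begin{gathered}
\partial_pr_0=f_{pp}\,(1,0,p),\qquad \partial_p\bar e=-g_{pp}\,(1,0,p),\\
1/F_{xx}=f_{pp}-y\,g_{pp},\qquad F_{xy}/F_{xx}=g_p,\qquad S=g_{pp}F_{xx}.
\end{gathered} \tag{3.1}
$$
Thus $S\neq0$ means that the direction of the rulings is not stationary. We assume this until the end of Section 5.

Let $t$ be any local parameter for the family of rulings. Dots denote $d/dt$.

**Lemma 3.2.** *The surface can be written in exactly one way as:*
$$
r=\gamma(t)+v\,e(t),\qquad \dot\gamma=c(t)\,e,\qquad \det(e,\dot e,\ddot e)=1,
$$
*and then $\dddot e=a(t)\,e+b(t)\,\dot e$ for some functions $a,b$. If $\eta(t)$ is the $y$-component of $e$, then:*
$$
S=-\frac1{v\eta},\qquad S^{1/3}\,t'=\frac1v,\qquad \mathcal D_2=-v\,\partial_v. \tag{3.3}
$$

*Proof.* By (3.1), the derivative of $\gamma=r_0+y_0(p)\,\bar e$ is parallel to $\bar e$ if and only if $y_0=f_{pp}/g_{pp}$. Then $1/S=y_0-y$. Next, for $e=\eta\,\bar e$, we have $\det(e,\dot e,\ddot e)=-\eta^3\dot p^3g_{pp}^2$. This equals $1$ if and only if:
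$$
\eta\,\dot p=-g_{pp}^{-2/3}. \tag{3.4}
$$
So the representation exists and is unique, with $v=(y-y_0)/\eta$. Differentiating the determinant shows that $\dddot e$ has no component along $\ddot e$.

The first formula in (3.3) is now clear. The second follows from:
$$
S^{1/3}p'=g_{pp}^{1/3}F_{xx}=S\,g_{pp}^{-2/3}=-S\eta\,\dot p=\dot p/v .
$$
The third follows from $\mathcal D_2\,p=0$ and $\mathcal D_2\,y=1/S=-v\eta$. $\square$

By uniqueness, $\gamma,e,v,a,b,c$ depend only on the surface, on $t$, and on the volume form. Only $\eta$ depends on the coordinates.

Conversely, any functions $a,b,c$ occur. Solve the two differential equations with $\det(e,\dot e,\ddot e)=1$. For $v\ne0$, the tangent plane of $\gamma+ve$ is spanned by $e,\dot e$. It is constant along the rulings, and neither it nor the direction of $e$ is stationary in $t$. So the surface is parabolic with $S\ne0$.

Introduce:
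$$
\Delta\varphi:=S^{1/3}\varphi',\qquad E:=\frac1v\,\partial_t,\qquad
A:=\frac a{v^3},\qquad B:=\frac b{v^2},\qquad \lambda:=\frac{\dot\eta}{v\eta},\qquad \mu:=\frac{\ddot\eta}{v^2\eta}.
$$
We know that $\Delta t=1/v$ and $\Delta y=0$. Since $y=y_0+v\eta$ with $\dot y_0=c\eta$, we get $\Delta v=-v\,(c/v^2+\lambda)$. Then $S=-1/(v\eta)$ gives $\Delta S=(c/v^2)\,S$. But $\Delta S=WS$ by the definition of $W$. Therefore:
$$
W=\frac c{v^2},\qquad \Delta=E+(W+\lambda)\,\mathcal D_2. \tag{3.5}
$$
In particular, $W$ is a differential invariant.

**Observation 3.6.** *Suppose that a function on the surface has the form $\phi(t)/v^n$, with $\phi\neq0$ and $n\geqslant1$. Then there is a parameter, unique up to an additive constant, for which $v>0$ and the function equals $\pm1/v^n$.*

*Proof.* By (3.4), passing from $t$ to $\tilde t$ divides $v$ by $d\tilde t/dt$. We must therefore take $d\tilde t/dt=\operatorname{sign}(v)\,|\phi|^{1/n}$. $\square$

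## 4. Curvature of the Plane Sections

From now on, $t$ is chosen so that $c$ is constant. When $W\ne0$, we apply Observation 3.6 to $W$, so that $c=\pm1$ and $v>0$. When $W\equiv0$, any $t$ gives $c=0$.

By (3.5), for every scalar or vector function $\phi(t)$:
$$
\Delta\big(\phi/v^n\big)=\dot\phi/v^{n+1}+n\,(W+\lambda)\,\phi/v^n .
$$
Since $\dddot\eta=a\eta+b\dot\eta$, this rule yields:
$$
\begin{aligned}
\Delta W&=2W(W+\lambda), & \Delta\lambda&=\mu+W\lambda,\\
\Delta B&=EB+2(W+\lambda)B, & \Delta\mu&=A+B\lambda+\lambda\mu+2W\mu .
\end{aligned} \tag{4.1}
$$
For the unimodular frame $e_0:=ve$, $e_1:=\dot e$, $e_2:=\ddot e/v$, it yields:
$$
\Delta e_0=e_1-(W+\lambda)e_0,\qquad \Delta e_1=e_2,\qquad \Delta e_2=Ae_0+Be_1+(W+\lambda)e_2 .
$$

The vectors $T:=e_1-\lambda e_0$ and $U:=e_2-\mu e_0$ form a basis of the fixed plane $\{dy=0\}$. Their derivatives lie in this plane, so it suffices to compute their components along $e_1$ and $e_2$. Using also $\Delta\gamma=We_0$, we find:
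$$
\Delta r=T,\qquad \Delta T=U-\lambda T,\qquad \Delta U=(B-\mu)\,T+(W+\lambda)\,U .
$$
With $h:=\lambda+\frac13W$, and with $\Delta S=WS$, it follows that:
$$
r'=S^{-1/3}\,T,\qquad r''=S^{-2/3}\,(U-hT),\qquad
r'''=S^{-1}\big(B-\mu-\Delta h+h(\lambda+\tfrac23W)\big)\,T. \tag{4.2}
$$
By (4.1), $\Delta h=\mu+\frac53W\lambda+\frac23W^2$. Comparison with (2.3) gives:
$$
K:=S^{2/3}\kappa=6\mu-3B-3\lambda^2+2W\lambda+\tfrac43W^2. \tag{4.3}
$$
Put $\Theta:=6A-3\,EB=(6a-3\dot b)/v^3$. Applying (4.1) to (4.3), we obtain:
$$
\Delta K=\Theta+W\big(14\mu-6B-2\lambda^2+\tfrac{34}3W\lambda+\tfrac{16}3W^2\big). \tag{4.4}
$$

**Proposition 4.5.** *When $W\ne0$:*
$$
M=\Theta+BW+\tfrac{20}9\,W^3,\qquad \mathcal D_1=E-\tfrac13\,W\,\mathcal D_2 .
$$

*Proof.* Since $\kappa=S^{-2/3}K$ and $S'=S^{2/3}W$, formulas (4.3) and (4.4) give:
$$
S\kappa'-\tfrac53\,\kappa S'=\Delta K-\tfrac73\,WK=\Theta+W\big(B+5\lambda^2+\tfrac{20}3W\lambda+\tfrac{20}9W^2\big).
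$$
Next:
$$
S''=S^{-1/3}\Delta\big(S^{2/3}W\big)=2\,S^{1/3}\,W\big(\lambda+\tfrac43W\big), \tag{4.6}
$$
and hence:
$$
\frac{10}3\,\frac{S'S''}S-\frac54\,\frac{S''^2}{S'}
=\tfrac{20}3W^2\big(\lambda+\tfrac43W\big)-5W\big(\lambda+\tfrac43W\big)^2
=-W\big(5\lambda^2+\tfrac{20}3W\lambda\big).
$$
Adding the two expressions gives $M$. By (4.6), $\mathcal D_1=\Delta-(\lambda+\frac43W)\,\mathcal D_2$, and (3.5) concludes. $\square$

## 5. Branch $W\neq0$: Proof of the Main Theorem

**Lemma 5.1.** *Take the affine coordinates with origin at a point of the surface and with axes $(e_1,-e_0,e_2)$. In them, the surface is a graph whose Taylor coefficients are universal polynomials in the values of $W$, $E^jA$, $E^jB$ $(j\geqslant0)$ at that point.*

*Proof.* Let the point be $(t_0,v_0)$. Put $\tau:=v_0(t-t_0)$, $\nu:=v/v_0-1$ and $\tilde e(\tau):=v_0\,e(t)$. Then:
$$
r=\gamma+(1+\nu)\,\tilde e,\qquad \gamma_\tau=\frac c{v_0^2}\,\tilde e,\qquad
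\tilde e_{\tau\tau\tau}=\frac a{v_0^3}\,\tilde e+\frac b{v_0^2}\,\tilde e_\tau .
$$
At $\tau=0$, we have $(\tilde e,\tilde e_\tau,\tilde e_{\tau\tau})=(e_0,e_1,e_2)$, and the $j$-th $\tau$-derivatives of $a/v_0^3$ and $b/v_0^2$ are $E^jA$ and $E^jB$. So the new coordinates $x,y,u$ of $r$ have Taylor coefficients in $(\tau,\nu)$ which are polynomials of the stated kind. Since $(x,y)=(\tau,\,-W\tau-\nu)+O(2)$, solving for $(\tau,\nu)$ introduces no denominator. $\square$

We use this lemma through the following *replacement argument*. Suppose that a unimodular frame, based at the point of the surface, is attached smoothly to every jet $z$ of some high order. Let $g_z\in\mathsf{SA}_3(\mathbb R)$ send it to the standard frame. For $z$ near $z_0$, the element $g_{z_0}^{-1}g_z$ is near the identity. So every differential invariant $I$ satisfies:
$$
I(z)=I\big(g_{z_0}^{-1}\cdot(g_z\cdot z)\big). \tag{5.2}
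$$
Thus $I$ is a function of $g_z\cdot z$, that is, of the Taylor coefficients of the surface in the attached frame.

*Proof of Theorem 2.8.* **(1)** The coordinates $(t,v)$ are intrinsic up to a translation of $t$. Hence $W,A,B,E,\mathcal D_2$ are invariant. By Proposition 4.5, so are $M$ and $\mathcal D_1$. The orders are read from (2.2) and (2.7).

**(2)** The functions $\Theta$, $BW$, $W^3$ are functions of $t$ multiplied by $v^{-3}$, $v^{-4}$, $v^{-6}$. So they are eigenfunctions of $\mathcal D_2=-v\partial_v$, with eigenvalues $3,4,6$. Proposition 4.5 gives:
$$
\begin{aligned}
(\mathcal D_2-3)(\mathcal D_2-4)\,M&=\tfrac{40}3\,W^3,\\
(\mathcal D_2-3)(\mathcal D_2-6)\,M&=-2\,BW,\\
(\mathcal D_2-4)(\mathcal D_2-6)\,M&=3\,\Theta .
\end{aligned} \tag{5.3}
$$

**(3)** Since $W\neq0$, (5.3) expresses $W$, $B$, $\Theta$ through $M$, $\mathcal D_2M$, $\mathcal D_2^2M$. Now $E=\mathcal D_1+\frac13W\mathcal D_2$ and $6A=\Theta+3\,EB$. So all $E^jA$ and $E^jB$ are functions of the invariant derivatives of $M$.

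The frame $e_0=-\mathcal D_2r$, $e_1=Ee_0$, $e_2=Ee_1$ depends smoothly on a finite jet. By Lemma 5.1 and (5.2), every differential invariant is a function of finitely many of $W$, $E^jA$, $E^jB$.

**(4)** Since $EW=0$, we have $\mathcal D_1W=-\frac23W^2$ and $\mathcal D_2W=2W$. So all invariant derivatives of $W$ are functions of $W$. But adding a constant to $a$ changes $M$ and leaves $W$ unchanged. $\square$

The cube root needed to obtain $W$ from (5.3) can be avoided, because $W=-\mathcal D_1(W^3)/(2W^3)$. Hence $W$, $E^jA$, $E^jB$ are *rational* in the invariant derivatives of $M$, with nowhere vanishing denominators.

**Observation 5.4.** *Each of $M$ and $\mathcal D_2M$ has at most three zeros on each ruling.*

Indeed, $v^6M$ and $v^6\mathcal D_2M$ are polynomials in $v$ of degree $\leqslant3$ with nonzero constant term. So the subbranch $M\equiv0$ in the branching diagram of [3, §2] is empty.

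## 6. Branch $W\equiv0$ and Branch $S\equiv0$

*Proof of Theorem 2.6.* Here $c=0$, so the surface is a cone with apex $\gamma$. Also $\Delta S=0$. By (4.4), for any parameter $t$:
$$
X=\Delta K=\Theta=(6a-3\dot b)/v^3 .
$$
In particular, $X$ is an invariant.

**(1)** Suppose $2a=\dot b$. Write a fixed point of space as $\gamma+\xi_0e+\xi_1\dot e+\xi_2\ddot e$. Differentiation in $t$ gives:
$$
\dot\xi_0=-a\xi_2,\qquad \dot\xi_1=-\xi_0-b\xi_2,\qquad \dot\xi_2=-\xi_1 .
$$
Hence $q:=\xi_1^2-2\xi_0\xi_2-b\xi_2^2$ satisfies $\dot q=(2a-\dot b)\,\xi_2^2=0$. So $q$ is a quadratic function on $\mathbb R^3$ independent of $t$, and it vanishes on every ruling. In the coordinates of Lemma 5.1, $(\xi_0,\xi_1,\xi_2)=\big(v_0(1-y),\,x,\,u/v_0\big)$. The equation $q=0$ reads $x^2=2u\,(1-y+\frac12Bu)$. Taking $y-\frac12Bu$ as the new $y$ gives the model.

**(2)** Apply Observation 3.6 to $X$. Then $X=\pm v^{-3}$, and $(t,v)$ are intrinsic up to a translation of $t$. We get:
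$$
\Delta X=3\lambda X,\qquad \Delta^2X=(3\mu+9\lambda^2)\,X,\qquad K=6\mu-3B-3\lambda^2 .
$$
Consequently:
$$
Y=\Delta^2X-\frac76\,\frac{(\Delta X)^2}X-\frac12\,KX=\frac32\,BX,\qquad
\mathcal D_1=\Delta-\lambda\,\mathcal D_2=E .
$$
So $Y$ and $\mathcal D_1$ are invariant. Moreover $B=2Y/(3X)$ and $6A=X+3\,EB$. By Lemma 5.1 and (5.2), $X$ and $Y$ generate.

Since $\mathcal D_2X=3X$ and $\mathcal D_2Y=5Y$, we have $(\mathcal D_2-3)(X+Y)=2Y$. So $X+Y$ generates too. Lastly, $\mathcal D_1X=0$ and $\mathcal D_2X=3X$, whereas $b$ is arbitrary. So $X$ does not generate $Y$. $\square$

*Proof of Theorem 2.5.* By (3.1), $\bar e$ is constant, so the surface is a cylinder. If $\kappa\equiv0$, then $r'''=0$, and the sections are parabolas.

Let $\kappa\neq0$, with sign $\varepsilon$. Projection along $\bar e$ identifies all transversal plane sections. A change of coordinates close to the identity multiplies their area form $dx\wedge du$ by a positive constant $\delta^3$. It therefore multiplies the arc length by $\delta$ and, by (2.3), $\kappa$ by $\delta^{-2}$. Hence $C$ is invariant, and so is the action of $\mathcal D$ on functions constant along the rulings.

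Since $\mathcal D\kappa=\varepsilon C\kappa$, equation (2.3) becomes:
$$
(\mathcal D+\varepsilon C)\big(\mathcal D+\tfrac12\varepsilon C\big)\,\mathcal Dr=-\tfrac13\,\varepsilon\,\mathcal Dr .
$$
Take the frame $(\mathcal Dr,\ \sigma\bar e,\ \mathcal D^2r)$, with $\sigma$ chosen to make it unimodular. In this frame the surface is a graph $u=G(x)$. By the last equation, the Taylor coefficients of $G$ are polynomials in the $\mathcal D^jC$. Formula (5.2) concludes. $\square$

## 7. Relation with the Normal Forms

In [3], the invariants $W,M,X,Y$ are Taylor coefficients of normal forms, and $\mathcal D_1,\mathcal D_2$ are the coordinate derivatives of these forms at the origin. We now recover that description. Write $G_{j,k}:=G_{x^jy^k}(0)$.

**Theorem 7.1.** *Assume $S\ne0$, and either $W\neq0$ or $W\equiv0\neq X$. At each point, there is exactly one system of unimodular affine coordinates in which the surface is $u=G(x,y)=O(2)$ with:*
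$$
G_{2,0}=G_{2,1}=1,\qquad G_{1,1}=G_{3,0}=G_{4,0}=0,\qquad
\begin{cases}G_{4,1}=0&\text{if }W\ne0,\\ G_{6,0}=0&\text{if }W\equiv0.\end{cases}
$$
*At the origin, $\mathcal D_1=\partial_x$ and $\mathcal D_2=\partial_y$. In the first case, $G_{3,1}=W$ and $G_{5,0}=M$. In the second, $G_{5,0}=X$ and $G_{7,0}=Y$.*

*Proof.* The conditions $G=O(2)$, $G_{2,0}=1$, $G_{1,1}=G_{3,0}=0$ say that the $y$-axis is the ruling, and that the other two basis vectors are $r'$ and $r''$. Under these conditions, (2.2) gives at the origin:
$$
S=G_{2,1},\qquad S'=G_{3,1},\qquad S''=G_{4,1}-3\,G_{2,1}G_{4,0},\qquad \kappa=G_{4,0}.
$$
If moreover $G_{4,0}=0$, then $G_{xx}=1+O(x^3)$ and $\kappa=G_{xxxx}+O(x^4)$ on $\{y=0\}$. So $\kappa',\kappa'',\kappa'''$ equal $G_{5,0},G_{6,0},G_{7,0}$ at the origin.

The remaining conditions are therefore $S=1$, $\kappa=0$, and $S''=0$ (respectively $\kappa''=0$). By (3.3), (4.3) and (4.6) (respectively $\Delta X=3\lambda X$), they mean:
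$$
v\eta=-1,\qquad \lambda=-\tfrac43W,\qquad 6\mu=3B+3\lambda^2-2W\lambda-\tfrac43W^2 .
$$
The form $dy$ takes the values $v\eta$, $v\eta\lambda$, $v\eta\mu$ on $e_0,e_1,e_2$, so these equations determine it. By (4.2), the axes must then be $(T,\,-e_0,\,U-hT)$. Conversely, with these values of $\lambda$ and $\mu$, this frame is unimodular and satisfies all the conditions. The last assertions follow by substitution in the formulas of Section 2. $\square$

This frame is a polynomial function of $W$ and $B$ in the basis $e_0,e_1,e_2$. So all $G_{j,k}$ are polynomials in $W$, $E^jA$, $E^jB$.

The functions $G(x,0)$ and $G_y(x,0)$ determine $f$ and $g$. Hence two analytic germs in one of these branches are equivalent if and only if their coefficients $G_{j,0}$ and $G_{j,1}$ agree.

When $W\ne0$, we have $f_{pp}=g_{pp}=1$, $f_{ppp}=0$ and $g_{ppp}=W$ at $p=0$. Then (3.1) gives $G_{xx}$ and $G_{xxx}$ along $\{x=0\}$, and the normal form is:
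$$
u=\frac{x^2}{2(1-y)}+\frac{W\,x^3y}{6(1-y)^3}+\frac{M\,x^5}{120}+x^4\,O_{x,y}(2).
$$
By (5.2), the invariants of order $\leqslant4$ are functions of $W$, and those of order $\leqslant5$ are functions of $W$ and $M$.

## 8. Explicit Expansion of $M$

By homogeneity in $F$, it suffices to expand (2.7) at a point where $F_{xx}=1$. Put $F_j:=F_{x^j}$ and $N_j:=F_{x^jy}-F_{xy}F_{j+1}$. Then:
$$
\begin{gathered}
S=N_2,\qquad S'=N_3-2F_3N_2,\qquad S''=N_4-3F_4N_2-\tfrac{10}3F_3S',\\
\kappa=F_4-\tfrac53F_3^2,\qquad \kappa'=F_5-5F_3F_4+\tfrac{40}9F_3^3 ,
\end{gathered}
$$
and:
$$
\begin{aligned}
36\,SS'M={}&\big(1280F_3^4+480F_3^2F_4-405F_4^2-72F_3F_5\big)N_2^3\\
&+\big(36F_5+600F_3F_4-3040F_3^3\big)N_2^2N_3+\big(2000F_3^2-420F_4\big)N_2N_3^2\\
&-400F_3N_3^3+\big(270F_4-120F_3^2\big)N_2^2N_4-180F_3N_2N_3N_4\\
&+120N_3^2N_4-45N_2N_4^2 .
\end{aligned}
$$
Substituting the $N_j$ produces $15$, $18$, $16$ and $8$ monomials of respective degrees $0$, $1$, $2$ and $3$ in $F_{xy}$. These are the $57$ monomials displayed in [3, §2].
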